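\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\ev}{ev}

\title[Non-abelian symmetries of quasitoric manifolds]{A short proof of Wiemeler's theorem on non-abelian symmetries of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wiemeler showed that the torus acting on a quasitoric manifold lies in a compact connected transformation group which, up to conjugation, contains every other smoothable one containing the torus.
We give a short direct proof.
The group is a quotient of a product of unitary groups acting on an intersection of quadrics, and the conjugating map is given by a formula.
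\end{abstract}

\maketitle

\section{Introduction}

Let \(T\) be a torus of dimension \(n\).
Following Davis and Januszkiewicz \cite{DJ}, one calls a closed connected smooth \(T\)-manifold \(M\) of dimension \(2n\) quasitoric if it satisfies two conditions:
\begin{itemize}
\item Up to automorphisms of \(T\), the action is locally isomorphic to the coordinatewise action on \(\C^n\).
\item There is a homeomorphism from \(M/T\) to a simple \(n\)-polytope \(P\) which respects faces.
\end{itemize}

Symplectic toric manifolds are examples.
For these, Masuda \cite{Ma} and McDuff and Tolman \cite{MT} found a maximal compact connected group of symplectomorphisms containing \(T\).
Masuda's question about the uniqueness of this group led Wiemeler \cite{W14} to the following result.

\begin{theorem}
\label{thm:main}
For every quasitoric manifold \(M\) there is a compact connected Lie group \(G\) with \(T\subset G\subset\Homeo(M)\) and the following properties.
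\begin{enumerate}
\item \(M\) has a smooth structure in which \(G\) acts smoothly.
\item Every compact connected Lie group \(G'\) with \(T\subset G'\subset \Homeo(M)\) which acts smoothly in some smooth structure can be conjugated into \(G\) by a homeomorphism of \(M\).
\item Whenever \(G\) and \(G'\) act smoothly in one and the same smooth structure, this homeomorphism can be chosen to be a diffeomorphism of that structure.
\item If \(M\) is symplectic toric, then some conjugate of \(G\) in \(\Homeo(M)\) consists of symplectomorphisms.
\end{enumerate}
\end{theorem}

The proof in \cite{W14}, which is the only one we know of, builds \(G\) by an induction involving blow-ups and blow-downs.
It obtains uniqueness from the classification by admissible triples in \cite{W12}, together with a comparison of lattices in covering groups.

We use none of this machinery, and no induction.
The group \(G\) and its action are written down in one step.
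To compare two actions \(\cdot_1\) and \(\cdot_2\) of the same group, we take a suitable intersection \(N\) of characteristic submanifolds and show that
\[
h\cdot_1x\longmapsto h\cdot_2x\qquad(x\in N)
\]
is the required homeomorphism or diffeomorphism.
Besides basic facts on compact Lie groups and their actions, we quote two results from \cite{DJ}, Whitney's theorem on even functions and, for (4), Delzant's theorem.
Each is stated before it is used.

Several ingredients come from earlier work.
The sign convention and the partition in Section~\ref{sec:char} are those of \cite{W14}, and \(N\) also appears in \cite{W12,W14}.
The trace argument in Lemma~\ref{lem:roots} is that of \cite[Lemma 2.1]{W12}, whose proof was simplified by Masuda.
The resulting description of the roots is due to Kuroki and Masuda \cite{KM}.
Obtaining symmetries from a quotient construction is familiar for toric varieties \cite{Cox} and in the symplectic case \cite{Ma,MT}.
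The model by quadrics is that of \cite{BPR}, and quadrics with repeated coefficients are studied in \cite{GL,BBCG}.
Extending a map equivariantly from a subset which meets all orbits is a classical device \cite[Chapter I]{Br}.

By an \emph{extended action} we mean an effective action on \(M\) of a compact connected Lie group containing \(T\), which restricts to the given \(T\)-action and is smooth in some smooth structure.

Section~\ref{sec:char} fixes notation and defines a partition of the facets of \(P\).
Section~\ref{sec:construct} constructs \(G\) from this partition.
In Section~\ref{sec:class} we classify the extended actions, and in Section~\ref{sec:unique} we deduce Theorem~\ref{thm:main}.

\section{Characteristic submanifolds and their classes}
\label{sec:char}

Let \(F_1,\dots,F_m\) be the facets of \(P\) and write \([m]=\{1,\dots,m\}\).
The preimage of \(F_i\) in \(M\) is the characteristic submanifold \(M_i\).
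Choose an isomorphism \(\lambda_i\) from \(S^1\) onto the circle in \(T\) which fixes \(M_i\).
For \(x\in M\) and for a vertex \(v\) of \(P\) put
\[
I(x)=\{i;\; x\in M_i\},\qquad J(v)=\{j;\; v\notin F_j\}.
\]
The homomorphism \(\prod_i\lambda_i:T^m\to T\) maps the coordinate subtorus \(T^{I(x)}\) isomorphically onto the isotropy group \(T_x\).
Taking for \(x\) a fixed point, we see that it is surjective.
We denote its kernel by \(K\) and identify \(T\) with \(T^m/K\).
The character groups form an exact sequence
\begin{equation}
\label{eq:exact}
0\to \hat T\to\Z^m\to\hat K\to0 .
\end{equation}
Here \(\mu\in \hat T\) has the coordinates \(\langle\mu,\lambda_i\rangle\).
Let \(u_i\in\hat K\) be the image of the \(i\)-th basis vector \(e_i\).
For each vertex \(v\) the subtorus \(T^{[m]-J(v)}\) is a complement of \(K\).
Hence
\begin{equation}
\label{eq:basis}
(u_j)_{j\in J(v)}\text{ is a basis of }\hat K .
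\end{equation}

In particular, no \(u_i\) is zero.
Inverting \(\lambda_i\) changes the sign of \(u_i\), so we can and do choose the \(\lambda_i\) such that
\begin{equation}
\label{eq:sign}
u_i\neq-u_j\quad\text{for all }i,j.
\end{equation}
Let \(\cA\) be the partition of \([m]\) in which \(i\) and \(j\) lie in the same block if and only if \(u_i=u_j\).
It does not depend on the choice of signs satisfying \eqref{eq:sign}.

We need two standard facts \cite[Proposition 1.8 and Theorem 4.14]{DJ}.
\begin{itemize}
\item[(a)] \(M\) is equivariantly homeomorphic to \((P\times T)/{\sim}\). Here \((y,t)\sim(y,t')\) if \(t^{-1}t'\) lies in the torus generated by the \(\lambda_i\) with \(y\in F_i\).
\item[(b)] Orient the normal bundle of \(M_i\) by the rotation \(\lambda_i\). Then sending \(u_i\) to the class dual to \(M_i\) defines an isomorphism \(\hat K\to H^2(M;\Z)\).
\end{itemize}
The next lemma allows us to use (b) in every smooth structure that will occur.

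\begin{lemma}
\label{lem:local}
Give \(M\) any smooth structure in which \(T\) acts smoothly. Let \(x\in M\), \(I=I(x)\) and \(d=2n-2\#I\).
Then \(T_x\cong T^I\) acts on \(T_xM\) as on \(\C^I\oplus\R^d\), coordinatewise on \(\C^I\) and trivially on \(\R^d\).
In particular, \(M\) is quasitoric in this smooth structure.
\end{lemma}
\begin{proof}
Linearise the \(T_x\)-action near \(x\).
There the fixed set of \(T_x\) is \(\bigcap_{i\in I}M_i\), which has topological dimension \(d\).
So \(T_xM\) has exactly \(\#I\) non-trivial irreducible summands.
For \(i\in I\), the fixed set of \(\lambda_i\) near \(x\) is \(M_i\).
Hence \(\lambda_i\) moves exactly one summand, and it has weight \(\pm1\) there because the action is effective.
Every non-trivial summand is moved by some \(\lambda_i\), so the circles and the summands correspond bijectively.
The last statement follows from the slice theorem.
\end{proof}

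\begin{lemma}
\label{lem:sym}
Each \(J(v)\) meets each block of \(\cA\) at most once.
A permutation of \([m]\) which preserves each block of \(\cA\) permutes the sets \(J(v)\).
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:basis}.
For the second it suffices to consider a transposition \((i\,j)\) with \(u_i=u_j\) and a vertex \(v\) with \(j\in J(v)\), \(i\notin J(v)\).
The edge which leaves \(F_i\) at \(v\) ends at a vertex \(v'\) with \(J(v')=(J(v)-\{l\})\cup\{i\}\) for some \(l\in J(v)\).
The first claim forces \(l=j\).
\end{proof}

\section{Constructing the action}
\label{sec:construct}

In this section we define \(G\) and let it act on \(M\).
For \(B\subset[m]\) let \(U(B)\subset U(m)\) be the unitary group of the coordinate subspace \(\C^B\).
If \(\cB\) is a partition refining \(\cA\), then \(K\) acts by scalars on \(\C^B\) for every \(B\in\cB\).
So we may form
\[
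G_\cB=\Big(\prod_{B\in\cB}U(B)\Big)\Big/K,\qquad G=G_\cA .
\]
The group \(G_\cB\) is a compact connected subgroup of \(G\) with maximal torus \(T\).
Its roots are the \(e_i-e_j\) with \(i\neq j\) in a common block of \(\cB\).
The reflection belonging to \(e_i-e_j\) acts on \(\hat T\subset\Z^m\) as the transposition \((i\,j)\).

An action of \(G_\cB\) on \(M\) which extends the \(T\)-action is automatically effective.
Indeed, its kernel is normal and meets \(T\) trivially, while every element is conjugate into \(T\).

\begin{theorem}
\label{thm:exist}
There is an extended action of \(G\) on \(M\).
\end{theorem}
\begin{proof}
Using affine functions which define the facets as coordinates, write
\[
P=\Big\{y\in\R^m_{\geq0};\;\sum_i y_i\gamma_i=\delta\Big\},\qquad F_i=P\cap\{y_i=0\},
\]
with \(\gamma_i,\delta\in\R^{m-n}\).
The faces of any polytope given in this form correspond to the supports of its points.
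These supports are the unions of the minimal ones, and the minimal ones belong to the vertices.
For \(P\) the minimal supports are the sets \(J(v)\), and each \((\gamma_j)_{j\in J(v)}\) is a basis of \(\R^{m-n}\).

Choose one element in each block of \(\cA\), and let \(r(i)\) be the element chosen in the block of \(i\). Put
\[
P'=\Big\{y\in\R^m_{\geq0};\;\sum_i y_i\gamma_{r(i)}=\delta\Big\}.
\]
The linear map \(e_i\mapsto e_{r(i)}\) sends \(P'\) into \(P\) and preserves the sum of the coordinates, so \(P'\) is compact.
Moreover, \(P'\) has a point supported in a set \(J\) if and only if \(P\) has a point supported in \(r(J)\), that is, if and only if \(r(J)\) contains a set of the form \(J(v)\).
By Lemma~\ref{lem:sym} this holds if and only if \(J\) contains a set of that form.
Thus \(P\) and \(P'\) have the same minimal supports.
They are therefore combinatorially equivalent, and there is a homeomorphism \(P'\to P\) which takes \(P'\cap\{y_i=0\}\) to \(F_i\) for all \(i\).

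Now consider the compact set
\[
Z=\Big\{z\in\C^m;\;\sum_i|z_i|^2\gamma_{r(i)}=\delta\Big\}.
\]
It is invariant under \(\prod_{A\in\cA}U(A)\).
The support of each \(z\in Z\) contains some \(J(v)\).
By Lemma~\ref{lem:sym}, \(r(J(v))\) is again the support of a vertex of \(P\), so the \(\gamma_{r(j)}\), \(j\in J(v)\), span \(\R^{m-n}\).
Hence the equations of \(Z\) are regular.
By \eqref{eq:basis}, \(K\) acts freely on \(Z\).
Thus \(G\) acts smoothly on the closed manifold \(Z/K\).

Finally, \((y,t)\mapsto t\cdot[\sqrt{y_1},\dots,\sqrt{y_m}]\) induces a continuous equivariant bijection \((P'\times T)/{\sim}\to Z/K\).
By compactness and (a), \(Z/K\) is \(T\)-equivariantly homeomorphic to \(M\).
\end{proof}

\section{Classification}
\label{sec:class}

In this section we show that only the groups \(G_\cB\) have extended actions, and that each of them has essentially only one.

Consider an extended action of a group \(H\) with Lie algebra \(\mathfrak h\).
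A torus in \(H\) containing \(T\) fixes each point \(x\) of the finite set \(M^T\) and acts faithfully on \(T_xM\cong\R^{2n}\).
So \(T\) is a maximal torus of \(H\).
For a root \(\alpha\) let \(\mathfrak h_\alpha\subset\mathfrak h\) be the real \(T\)-invariant plane with weights \(\pm\alpha\).
For \(x\in M\) let \(\ev_x:\mathfrak h\to T_xM\) be the differential of the orbit map.
It is \(T_x\)-equivariant.

\begin{lemma}
\label{lem:roots}
Every root \(\alpha\) of \(H\) has the form \(e_i-e_j\) with \(u_i=u_j\). Moreover:
\begin{enumerate}
\item The reflection belonging to \(\alpha\) acts as \((i\,j)\), both on \(\hat T\subset\Z^m\) and on the set of characteristic submanifolds.
\item If \(x\in M_i\cap M_j\), then \(\ev_x(\mathfrak h_\alpha)=0\).
If \(x\in M_i-M_j\), then \(\ev_x\) maps \(\mathfrak h_\alpha\) isomorphically onto the \(z_i\)-axis of \(\C^{I(x)}\subset T_xM\).
\end{enumerate}
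\end{lemma}
\begin{proof}
Represent the reflection by an element \(g\in\exp\mathfrak h_\alpha\) which normalises \(T\).
The \(M_k\) are the closures of the components of the set of points with one-dimensional isotropy group in \(T\).
Hence there are a permutation \(\sigma\) and signs \(\epsilon_k\) with
\[
gM_k=M_{\sigma(k)},\qquad g\lambda_kg^{-1}=\lambda_{\sigma(k)}^{\epsilon_k}.
\]
By (b) we have \(g^*u_{\sigma(k)}=\epsilon_ku_k\).
But \(g\) acts trivially on \(H^2(M;\Z)\), since \(H\) is connected.
So \eqref{eq:sign} gives \(\epsilon_k=1\) and \(u_{\sigma(k)}=u_k\).

Therefore \(\sigma\) acts on the sequence \eqref{eq:exact}, as the reflection on \(\hat T\) and trivially on \(\hat K\).
Its trace on \(\Z^m\) is \((n-2)+(m-n)=m-2\).
So \(\sigma\) is a transposition \((i\,j)\), and \(u_i=u_j\).
Since \(\sigma\alpha=-\alpha\), we may write \(\alpha=c(e_i-e_j)\) with an integer \(c>0\).

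Let \(x\in M_i\).
The circle \(\lambda_i\) rotates \(\mathfrak h_\alpha\) with weight \(\pm c\).
By Lemma~\ref{lem:local}, either \(\ev_x(\mathfrak h_\alpha)=0\), or \(c=1\) and \(\ev_x\) maps \(\mathfrak h_\alpha\) isomorphically onto the \(z_i\)-axis.
If \(x\in M_j\), the second case is impossible, because \(\lambda_j\) fixes this axis and rotates \(\mathfrak h_\alpha\).
If \(x\notin M_j\), the first case is impossible, because it would give \(x=gx\in M_j\).
As \(M_i-M_j\) is non-empty, \(c=1\).
\end{proof}

\begin{theorem}
\label{thm:group}
If \(H\) has an extended action on \(M\), then there are a partition \(\cB\) refining \(\cA\) and an isomorphism \(G_\cB\to H\) which is the identity on \(T\).
\end{theorem}
\begin{proof}
Write \(i\approx j\) if \(i=j\) or \(e_i-e_j\) is a root of \(H\).
This is an equivalence relation: for distinct \(i,j,k\), the reflection \((i\,j)\) takes \(e_j-e_k\) to \(e_i-e_k\).
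Let \(\cB\) be the corresponding partition.
By Lemma~\ref{lem:roots} it refines \(\cA\), and \(H\) and \(G_\cB\) have the same roots in \(\hat T\), with the same reflections and hence the same coroots.
The isomorphism theorem for compact connected Lie groups \cite[Chapter IX, \S4]{Bou} says that an isomorphism of maximal tori which matches roots and coroots extends to the groups.
\end{proof}

For the rest of this section let \(H=G_\cB\).
Fix a vertex \(v\).
By Lemma~\ref{lem:sym} there is a set \(R\supset J(v)\) which contains exactly one element \(r_B\) of each block \(B\in\cB\).
Put
\[
N=\bigcap_{i\notin R}M_i,\qquad U_x=\prod_{B\in\cB}U(B\cap I(x))\quad\text{for }x\in N.
\]
The set \(N\) is compact and \(T\)-invariant, and it contains the fixed point over \(v\).
Since \(T^{I(x)}\cap K=1\), we may regard \(U_x\) as a subgroup of \(H\), with maximal torus \(T_x\).
Note that \(N\) and \(U_x\) are defined without reference to an action of \(H\).

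Now take an extended action of \(H\), a point \(x\in N\), and put \(I=I(x)\).
By Lemma~\ref{lem:roots}(2), the connected group \(U_x\) fixes \(x\).
Its representation on \(T_xM\) is determined by the restriction to \(T_x\).
By Lemma~\ref{lem:local} it is therefore the standard representation \(\C^I\oplus\R^d\).
So there is a \(U_x\)-equivariant chart which identifies a neighbourhood of \(x\) with a small ball in \(\C^I\oplus\R^d\).
In this chart \(M_i\) is given by \(z_i=0\) for \(i\in I\), and the other \(M_i\) do not meet it.

Let \(B_1,\dots,B_k\) be the blocks contained in \(I\).
Every other block \(B\) satisfies \(B\cap I=B-\{r_B\}\).
Let \(S\) be the part of the ball which lies in
\[
\C^{B_1}\oplus\dots\oplus\C^{B_k}\oplus\R^d .
\]
The part of \(N\) in the chart is \(S\cap(\C^k\oplus\R^d)\), where the \(a\)-th copy of \(\C\) is the axis of \(\C^{B_a}\) with index \(r_{B_a}\).
Since unitary groups are transitive on spheres,
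\begin{equation}
\label{eq:slice}
S=U_x\cdot(N\cap S).
\end{equation}

\begin{lemma}
\label{lem:section}
For every extended action of \(H\) and every \(x\in N\) the following holds.
\begin{enumerate}
\item The action map \(H\times S\to M\) is a submersion at \((1,x)\).
\item \(H\cdot N=M\).
\item If \(h\in H\) and \(hx\in N\), then \(h\in TU_x\).
\end{enumerate}
\end{lemma}
\begin{proof}
The root planes of \(H\) which are not tangent to \(U_x\) belong to the roots \(e_j-e_{r_B}\) with \(B\not\subset I\) and \(j\in B-\{r_B\}\).
By Lemma~\ref{lem:roots}(2), \(\ev_x\) maps them isomorphically onto the respective \(z_j\)-axes.
These axes span a complement of \(T_xS\), which proves (1).
Also, \(\ev_x\) maps the Lie algebra of \(T\) into \(\R^d\), with kernel the Lie algebra of \(T_x\).
Hence \(U_x\) is the identity component of the isotropy group \(H_x\).

By (1) and \eqref{eq:slice}, \(H\cdot N\) is a neighbourhood of every point of \(N\).
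So it is open.
It is also compact and non-empty, and (2) follows.

For (3) let \(y=hx\in N\).
Then \(hU_xh^{-1}=U_y\).
After multiplying \(h\) on the right by an element of \(U_x\), we may assume that \(hT_xh^{-1}=T_y\).
Each of \(I(x)\) and \(I(y)\) omits at most one element of each block, so no root is trivial on \(T_x\) or on \(T_y\).
Thus \(T\) is the identity component of the centraliser of either torus, and \(h\) normalises \(T\).
Write \(h=tp\), where \(t\in T\) and \(p\) is the matrix of a permutation \(\sigma\) which preserves each block.
Lemma~\ref{lem:roots}(1) gives \(\sigma(I(x))=I(y)\).
So these two sets have equally many elements in each block.
Both contain \([m]-R\), and therefore they are equal.
It follows that \(\sigma\) preserves \(I(x)\) and fixes all other indices.
This means that \(p\in U_x\).
\end{proof}

To treat smoothness we use Whitney's theorem \cite{Wh}, which is also a special case of \cite{Sch}: a smooth function of \((s_1,\dots,s_k,w)\in\R^k\times\R^d\) which is even in each \(s_a\) is a smooth function of \((s_1^2,\dots,s_k^2,w)\).
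By means of a cut-off function, the same holds for germs at the origin.

\begin{theorem}
\label{thm:rigid}
For any two extended actions \(\cdot_1\) and \(\cdot_2\) of \(H=G_\cB\) there is a homeomorphism \(\Phi\) of \(M\) with \(\Phi(h\cdot_1y)=h\cdot_2\Phi(y)\) for all \(h\in H\), \(y\in M\).
If both actions are smooth in the same smooth structure, then \(\Phi\) can be chosen to be a diffeomorphism of that structure.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:section}(2), both action maps \(H\times N\to M\) are surjective.
By compactness they are quotient maps.
By Lemma~\ref{lem:section}(3), each of them identifies \((h,x)\) with \((h',x')\) if and only if
\[
h'^{-1}h\in tU_x\quad\text{and}\quad x'=tx\qquad\text{for some }t\in T.
\]
This condition is the same for the two actions.
Hence
\[
\Phi(h\cdot_1x)=h\cdot_2x\qquad(h\in H,\ x\in N)
\]
defines an equivariant homeomorphism, which is the identity on \(N\).

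Assume now that the smooth structures agree.
Since the two actions can be interchanged, it suffices to show that \(\Phi\) is smooth.
By equivariance it suffices to do so near a point \(x\in N\).
Let \(S_1\) and \(S_2\) be the submanifolds \(S\) at \(x\) for the two actions, each with its own chart.
By Lemma~\ref{lem:section}(1) and equivariance, we only have to show that \(\Phi|_{S_1}\) is smooth near \(x\).
By \eqref{eq:slice}, \(\Phi\) maps a small ball about \(x\) in \(S_1\) into \(S_2\).

On \(N\), the map \(\Phi\) is just the change from the first chart to the second.
So it is a smooth \(T_x\)-equivariant map \((f_1,\dots,f_k,f_0)\) from a neighbourhood of the origin in \(\C^k\oplus\R^d\) to \(\C^k\oplus\R^d\).
Restrict it to points \((s,w)\in\R^k\oplus\R^d\).
By equivariance, changing the sign of \(s_a\) changes the sign of \(f_a\) and leaves the other components unchanged.
In particular, \(f_a/s_a\) is smooth for \(1\leq a\leq k\).
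Whitney's theorem gives smooth maps \(\varphi_1,\dots,\varphi_k\) with values in \(\C\), and \(\varphi_0\) with values in \(\R^d\), such that
\[
f_a(s,w)=s_a\varphi_a(s_1^2,\dots,s_k^2,w),\qquad f_0(s,w)=\varphi_0(s_1^2,\dots,s_k^2,w).
\]
A point \((\zeta_1,\dots,\zeta_k,w)\in S_1\), with \(\zeta_a\in\C^{B_a}\), is the image of \((|\zeta_1|,\dots,|\zeta_k|,w)\in N\) under an element of \(U_x\).
This element acts by the same complex matrices in both charts.
With \(q=(|\zeta_1|^2,\dots,|\zeta_k|^2,w)\) we therefore have, near the origin,
\[
\Phi(\zeta_1,\dots,\zeta_k,w)=\big(\varphi_1(q)\zeta_1,\dots,\varphi_k(q)\zeta_k,\varphi_0(q)\big).
\]
This is smooth.
\end{proof}

\section{Uniqueness}
\label{sec:unique}

We now prove Theorem~\ref{thm:main}.
Regard \(G=G_\cA\) as a subgroup of \(\Homeo(M)\) by means of Theorem~\ref{thm:exist}.
Then (1) holds.

Let \(G'\) be as in (2).
Theorem~\ref{thm:group} provides an isomorphism \(G_\cB\to G'\) which is the identity on \(T\).
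So \(G_\cB\) has two extended actions on \(M\), one through \(G'\) and one as a subgroup of \(G\).
Theorem~\ref{thm:rigid} gives a homeomorphism \(\Phi\) with
\[
\Phi G'\Phi^{-1}=G_\cB\subset G .
\]
If \(G\) and \(G'\) are smooth in a common smooth structure, whichever it may be, then \(\Phi\) is a diffeomorphism of that structure.
This proves (2) and (3).
Note that \(\Phi\) commutes with \(T\).

It remains to consider a symplectic toric manifold \(M\).
Let \(\lambda_i'=\lambda_i^{\pm1}\) be the primitive inward normals of the moment polytope, and define \(K'\) and \(u'_i\) from them as in Section~\ref{sec:char}.
Delzant's theorem \cite{De} says that \(M\) is equivariantly symplectomorphic to the symplectic quotient \(Z'/K'\) of \(\C^m\), where
\[
Z'=\Big\{z\in\C^m;\;\sum_i|z_i|^2u_i'=\delta'\Big\}
\]
for a suitable \(\delta'\in\hat K'\otimes\R\).
If \(u'_i=-u'_j\), then one could increase \(|z_i|^2\) and \(|z_j|^2\) by the same arbitrary amount without leaving the compact set \(Z'\).
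So the \(u'_i\) satisfy \eqref{eq:sign}, and they define the partition \(\cA\).

Hence \(\prod_{A\in\cA}U(A)\) preserves \(Z'\) and the symplectic form of \(\C^m\), and it centralises \(K'\).
Its quotient \(G'\) by \(K'\) therefore has an extended action on \(M\) by symplectomorphisms.
By (2), \(G'\) is conjugate to a closed subgroup of \(G\).
Since \(\dim G'=\dim G\) and \(G\) is connected, this subgroup is \(G\).
This proves (4) and completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BBCG}
A.~Bahri, M.~Bendersky, F.~R. Cohen and S.~Gitler, \emph{Operations on polyhedral products and a new topological construction of infinite families of toric manifolds}, Homology Homotopy Appl. \textbf{17} (2015), 137--160.

\bibitem{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, Berlin, 2005.

\bibitem{Br}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, New York, 1972.

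\bibitem{BPR}
V.~M. Buchstaber, T.~E. Panov and N.~Ray, \emph{Spaces of polytopes and cobordism of quasitoric manifolds}, Mosc. Math. J. \textbf{7} (2007), 219--242.

\bibitem{Cox}
D.~A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem{DJ}
M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{De}
T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem{GL}
S.~Gitler and S.~L\'opez de Medrano, \emph{Intersections of quadrics, moment-angle manifolds and connected sums}, Geom. Topol. \textbf{17} (2013), 1497--1534.

\bibitem{KM}
S.~Kuroki and M.~Masuda, \emph{Root systems and symmetries of torus manifolds}, Transform. Groups \textbf{22} (2017), 453--474.

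\bibitem{Ma}
M.~Masuda, \emph{Symmetry of a symplectic toric manifold}, J. Symplectic Geom. \textbf{8} (2010), 359--380.

\bibitem{MT}
D.~McDuff and S.~Tolman, \emph{Polytopes with mass linear functions. I}, Int. Math. Res. Not. \textbf{2010} (2010), 1506--1574.

\bibitem{Sch}
G.~W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem{Wh}
H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\bibitem{W12}
M.~Wiemeler, \emph{Torus manifolds with non-abelian symmetries}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1427--1487.

\bibitem{W14}
M.~Wiemeler, \emph{Non-abelian symmetries of quasitoric manifolds}, M\"unster J. Math. \textbf{7} (2014), 753--769; arXiv:1202.3581.

\end{thebibliography}
\end{document}
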